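# Pair, pay, halve: a short proof that binary k-Center with missing entries is tractable by fracture number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich, Simonov and Soheil proved that binary $k$-Center with Missing Entries can be solved in time $2^{O(kf+f^2\log f)}\,\mathrm{poly}(nm)$, where $f$ is the fracture number of the incidence graph. Their proof combines a dynamic program over tree decompositions with an integer programming algorithm based on the Steinitz lemma. We give a short, self-contained proof that uses neither. It rests on one lemma, proved by the pigeonhole principle, and gives time $2^{O(kf+f^2)}\,\mathrm{poly}(nm)$. The algorithm remains fixed-parameter tractable when every row has its own radius.

## 1. Introduction

An instance of **$k$-Center with Missing Entries** consists of a matrix $A\in\{0,1,?\}^{n\times m}$ and integers $k\ge1$ and $d\ge0$. The question is whether there are $k$ centers in $\{0,1\}^m$ such that every row differs from some center in at most $d$ of its known entries. We may assume $d\le m$.

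The *incidence graph* $G$ has the rows and columns as vertices, and an edge $ij$ whenever $A_{ij}$ is known. Its *fracture number* is the least $f\ge1$ for which there is a set $F$ of at most $f$ vertices such that every component of $G-F$ has at most $f$ vertices.

**Theorem 1.** *$k$-Center with Missing Entries can be solved deterministically in time $2^{O(kf+f^2)}\,\mathrm{poly}(nm)$, where $f$ is the fracture number of the incidence graph.*

Deleting a vertex cover leaves only isolated vertices, so the same bound holds with the vertex cover number in place of $f$.

### Previous work

With the exponent $O(kf+f^2\log f)$, Theorem 1 is the main theorem of Friedrich, Simonov and Soheil [1]. It is Theorem 1.2 in the arXiv version, and the vertex cover case is Theorem 1.1. Their proof uses two separate algorithms.

- If $d<2f$, they run a dynamic program over a nice tree decomposition. It has six kinds of nodes, each treated separately.
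- If $d\ge 2f$, they discard the rows outside $F$ and run their vertex cover algorithm. This produces a non-uniform Closest String instance for each cluster and translates it into an integer program. The program is solved by the algorithm of Eisenbrand and Weismantel [2], which needs linear programming, a proximity theorem and the Steinitz lemma.

I know of no other proof in the literature. The last step can be replaced by other integer programming algorithms [3–7]. In particular, the algorithm of Rohwedder and Węgrzycki [4] is simpler than that of [2], and substituting it removes the factor $\log f$. Such a substitution leaves both the chain of reductions and the treewidth algorithm in place. Recent work of Chen, Mao and Zhang [8] improves on [2] for every fixed number of constraints, with much heavier tools.

### What is new

The main contribution is the proof. We reduce the problem directly to choosing one vector from each of several lists, subject to a budget. One three-step procedure then solves that problem for every $d$. The proof needs no tree decomposition, no splitting into clusters, no integer program and no linear algebra. Sections 2 and 3 contain all of it and use no outside result.

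Two short additions follow, neither of which is needed for Theorem 1. Section 4 shows that the same algorithm handles row-dependent radii, where the proof in [1] was observed to meet an obstacle [9]. Section 5 reproves the treewidth theorem of [1] with a single merging rule. Thus all three algorithmic theorems of [1] are covered. We do not revisit the separate reduction in [1] from integer programming to Closest String.

### Credit for ideas

Guessing the solution on a small separator, and discarding rows with few known entries, are taken from [1]. The branching that finds $F$ is standard [10]. Merging two copies of an item into one doubled item is an old knapsack technique [11].

Halving the right-hand side of an integer program appears in [4, 5, 12, 13]. Closest to our lemma is the algorithm of Jansen, Kahler, Pirotton and Tutas [5], which gives a comparable bound. It uses the Eisenbrand–Shmonin support theorem and an analysis of boxes around the intermediate targets. Here the pigeonhole principle replaces the support theorem. Rounding budgets down keeps them close together automatically, so no boxes or slack variables have to be introduced.

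## 2. Choosing vectors from lists

A *list* is a nonempty subset of $\{0,\dots,\Delta\}^r$. Let $\mathcal L$ be a finite family of lists, in which a list may have many copies. A *selection* picks one vector from each member of $\mathcal L$. It *fits* a vector $b$ if the picked vectors have sum at most $b$. Inequalities and rounding of vectors are coordinatewise.

**Lemma 2.** *Let $s$ be the sum of the sizes of the distinct lists in $\mathcal L$, let $b\in\{0,\dots,d\}^r$, and put $W=\min(d,\,2s\Delta)$. Whether some selection fits $b$ can be decided in time $(W+1)^r$ times a polynomial in the input size.*

*Proof.* We keep a set $B$ of nonnegative integer vectors, called budgets. Initially $B=\{b\}$. We change $\mathcal L$ and $B$ while preserving the answer to the question: *does some selection fit some budget in $B$?* As long as $\mathcal L$ is nonempty, perform the following round.

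1. **Pair.** While some list $L$ has more than $|L|$ unpaired copies, pair two of them and require that they pick the same vector. This loses nothing. In any selection, two of these unpaired copies pick the same vector by the pigeonhole principle, and we may permute the picks among the unpaired copies of $L$. Afterwards at most $s$ members of $\mathcal L$ are unpaired.

2. **Pay.** Remove the unpaired members one at a time. When removing $L$, account for all its possible picks by replacing $B$ with
$$\{c-v:\ c\in B,\ v\in L,\ v\le c\}.$$

3. **Halve.** Only pairs remain. Keep one list from each pair, and replace every $c\in B$ by $\lfloor c/2\rfloor$. The sums available before this step are exactly the vectors $2z$, where $z$ is a sum available after it. Since $2z\le c$ if and only if $z\le\lfloor c/2\rfloor$, the answer is preserved.

Each round at least halves the size of $\mathcal L$. When $\mathcal L$ is empty, the answer is yes if and only if $B\neq\emptyset$.

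It remains to bound $|B|$. Call the largest difference between two budgets in a single coordinate the *spread* of $B$. The spread never exceeds $d$, because all budgets stay in $\{0,\dots,d\}^r$. It is initially $0$. If it is at most $s\Delta$ at the start of a round, then the at most $s$ payments raise it to at most $2s\Delta$, and halving brings it back to at most $s\Delta$.

Hence $|B|\le(W+1)^r$ at all times. There are polynomially many updates of $B$, and the time bound follows. ∎

## 3. Proof of Theorem 1

A *labelling* $\lambda$ gives each row $i$ a cluster $\lambda(i)\in\{1,\dots,k\}$. It gives each column $j$ a vector $\lambda(j)\in\{0,1\}^k$, consisting of the $j$-th bits of the $k$ centers. An edge $ij$ of $G$ is an *error* if $A_{ij}\ne\lambda(j)_{\lambda(i)}$. The problem asks for a labelling with at most $d$ errors at every row. Each vertex has at most $2^k$ possible labels.

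**Finding $F$.** For $t=1,2,\dots$, search for a set of at most $t$ vertices whose removal leaves components of size at most $t$. If the current graph has a connected set of $t+1$ vertices, one of them must be removed. Branch on which one, to depth at most $t$. The search first succeeds at $t=f$, and it finds $F$ in time $(f+1)^f\,\mathrm{poly}(nm)$.

Now delete from $A$, $G$ and $F$ every row with at most $d$ known entries. Such a row is within distance $d$ of any center, so the answer is unchanged. The components of $G-F$ still have at most $f$ vertices. Let $R$ be the set of rows in $F$, so $|R|\le f$.

**Building the lists.** Try each of the at most $2^{kf}$ labellings of $F$. For $i\in R$, let $b_i$ be $d$ minus the number of errors between $i$ and the columns in $F$.

For each component $K$ of $G-F$, go through the at most $2^{kf}$ labellings of $K$. Every edge that meets $K$ has both ends in $K\cup F$, so we know which of these edges are errors. If every row of $K$ has at most $d$ errors, record the vector $v\in\{0,\dots,f\}^R$ in which $v_i$ is the number of errors between $i$ and $K$. Let $L_K$ be the set of recorded vectors.

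No edge joins two components. So the labelling of $F$ extends to a solution if and only if we can pick one vector from each $L_K$ with sum at most $b$. This is impossible if some $L_K$ is empty or some $b_i$ is negative. Otherwise we decide it by Lemma 2, with $r=|R|$ and $\Delta=f$.

**Running time.** We claim that $W=2^{O(f)}$.

- Suppose some row lies outside $F$. Its neighbours lie in $F$ or in its own component, so it has fewer than $2f$ known entries. It was not deleted, so it has more than $d$. Hence $W\le d<2f$.
- Otherwise every component is a single column. Its list is a subset of $\{0,1\}^R$. For the fixed labelling of $F$, this list is determined by the column's entries, which form a vector in $\{0,1,?\}^R$. Hence $s\le 3^f\cdot2^f$ and $W\le 2f\cdot 6^f$.

Therefore $(W+1)^r=2^{O(f^2)}$. There are at most $2^{kf}$ calls to Lemma 2, and the input of each is built in time $2^{O(kf)}\,\mathrm{poly}(nm)$. The total time is $2^{O(kf+f^2)}\,\mathrm{poly}(nm)$. ∎

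## 4. Row-dependent radii

Dargaj, Filos-Ratsikas and Goldberg [9] study a variant in which the radius of a row is a fixed fraction of its number of known entries. They adapt the vertex cover algorithm of [1] to it. For the fracture number they point out an obstacle: the separate treatment of large radii in [1], which discards all rows outside $F$. In our proof that distinction enters only the running time estimate.

**Corollary 3.** *If each row $i$ has its own integer radius $d_i\ge0$, the problem can be solved in time $2^{O(kf+f^3)}\,\mathrm{poly}(nm)$.*

*Proof.* Run the same algorithm, using $d_i$ in place of $d$ at row $i$. The correctness argument is unchanged. After the deletions, every row outside $F$ has radius less than $2f$.

Fix the labelling of $F$. The list $L_K$ is determined by the numbers of rows and columns in $K$, the radii of the rows in $K$, and the submatrix of $A$ on $K\cup F$. Since $|K\cup F|\le2f$, this submatrix has at most $f^2$ entries. So there are $2^{O(f^2)}$ distinct lists, each of size at most $(f+1)^f$. Thus $W\le2sf=2^{O(f^2)}$ and $(W+1)^r=2^{O(f^3)}$. ∎

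## 5. Treewidth

For completeness we prove Theorem 1.3 of [1]. The method is standard dynamic programming. Indexing the tables by edge sets lets one rule replace the six cases of [1]. Like [1], we use the following result [14]: for an $N$-vertex graph of treewidth $w$, a tree decomposition of width at most $5w+4$ can be computed in time $2^{O(w)}N$.

**Theorem 4** ([1]). *If $G$ has treewidth $w$, then $k$-Center with Missing Entries can be solved in time $(d+1)^{O(w)}\,2^{O(kw)}\,\mathrm{poly}(nm)$.*

*Proof.* Let $E$ be the edge set of $G$. We may assume $E\neq\emptyset$, so $w\ge1$. For $S\subseteq E$, let $\partial S$ be the set of vertices incident with both an edge in $S$ and an edge outside $S$.

Consider a labelling of the endpoints of $S$ in which every row has at most $d$ errors in $S$. Its *trace* consists of the labels on $\partial S$ and, for each row in $\partial S$, its number of errors in $S$. Let $T(S)$ be the set of all such traces. Then
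$$|T(S)|\le \bigl(2^k(d+1)\bigr)^{|\partial S|},$$
and the instance has a solution if and only if $T(E)\ne\emptyset$. For $|S|\le1$ we compute $T(S)$ by enumeration.

Let $S_1$ and $S_2$ be disjoint. The vertices incident with both sets are exactly those of $I=\partial S_1\cap\partial S_2$, and $\partial(S_1\cup S_2)\subseteq\partial S_1\cup\partial S_2$. So $T(S_1\cup S_2)$ is obtained by the following rule. Take every pair of traces from $T(S_1)$ and $T(S_2)$ whose labels agree on $I$. Add the two error counts at each row of $I$, and discard the pair if a sum exceeds $d$. Restrict the result to $\partial(S_1\cup S_2)$.

Compute a tree decomposition of width $O(w)$ and root it. Assign each edge to one node whose bag contains both its ends. Let $E_t$ be the set of edges assigned within the subtree of node $t$. Working upwards, compute $T(E_t)$ by merging pieces one at a time. The pieces are the sets $E_u$ for the children $u$ of $t$, and the single edges assigned to $t$.

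For every union $S$ of these pieces, $\partial S$ lies in the bag of $t$. Indeed, let $v$ be an endpoint of an edge of $E_t$ that is not in this bag. Then all bags containing $v$ lie in the subtree of one child $u$. So the single piece $E_u$ contains every edge at $v$, and $v\notin\partial S$.

Hence every table has size $(2^k(d+1))^{O(w)}$, which gives the stated running time. ∎

## References

1. T. Friedrich, K. Simonov, F. Soheil. Binary $k$-Center with missing entries: structure leads to tractability. *IPEC 2025*, LIPIcs 358, Article 8. arXiv:2503.01445.
2. F. Eisenbrand, R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Transactions on Algorithms* 16(1), 2020.
3. D. Knop, M. Koutecký, M. Mnich. Combinatorial $n$-fold integer programming and applications. *Mathematical Programming* 184, 2020.
4. L. Rohwedder, K. Węgrzycki. Fine-grained equivalence for problems related to integer linear programming. arXiv:2409.03675.
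5. K. Jansen, K. Kahler, L. Pirotton, M. Tutas. New algorithm for combinatorial $n$-folds and applications. arXiv:2409.04212.
6. L. Rohwedder. ETH-tight FPT algorithm for makespan minimization on uniform machines. arXiv:2501.04859.
7. S. Gupta, P. Jain, S. Seetharaman, M. Zehavi. A simple algorithm for combinatorial $n$-fold ILPs using the Steinitz lemma. arXiv:2507.03766.
8. L. Chen, Y. Mao, G. Zhang. Bounded integer programming in almost $N^{2d}$ time. arXiv:2610.25955.
9. J. Dargaj, A. Filos-Ratsikas, P. W. Goldberg. Binary $k$-Center under a hard threshold with applications to delegated voting. arXiv:2609.35386, Appendix C.
10. P. Dvořák, E. Eiben, R. Ganian, D. Knop, S. Ordyniak. The complexity landscape of decompositional parameters for ILP: programs with few global variables and constraints. *Artificial Intelligence* 300, 2021.
11. E. L. Lawler. Fast approximation algorithms for knapsack problems. *Mathematics of Operations Research* 4, 1979.
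12. K. Jansen, L. Rohwedder. On integer programming, discrepancy, and convolution. *Mathematics of Operations Research* 48, 2023.
13. D. Dadush, A. Dürr, T. Hamm, J. Schmidt, K. Węgrzycki. A simple algorithm for counting solutions to integer programs. arXiv:2610.19200.
14. H. L. Bodlaender, P. G. Drange, M. S. Dregi, F. V. Fomin, D. Lokshtanov, M. Pilipczuk. A $c^kn$ 5-approximation algorithm for treewidth. *SIAM Journal on Computing* 45, 2016.
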